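# Optimal feedback for nonconvex stochastic control with delay and degenerate noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider nonlinear controlled stochastic equations with pointwise and distributed delays in the state and in the control. The noise may be multiplicative and arbitrarily degenerate, and the cost need not be convex in the state. We prove that, for a generic deterministic input path, an optimal control adapted to the Brownian motion exists, is unique, and is the unique solution of the closed-loop equation of dynamic programming. Without delay, the same holds for Lebesgue-almost every initial point. No smoothing property or structure condition is used. Two examples show that the exceptional set cannot be removed.

## 1. Introduction

Gozzi and Masiero [9] studied the control of

$$dy_t=\Big(a_0y_t+b_0u_t+\int_{-d}^0 b_1(d\theta)\,u_{t+\theta}\Big)dt+\sigma\,dW_t. \tag{1.1}$$

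Their goal was to find an optimal control, on the given probability space, as a feedback function of the gradient of the value function $V$. The obstacle is that the Hamilton–Jacobi–Bellman equation is infinite-dimensional and degenerate. The control acts in directions that the noise does not reach, so the "structure condition" fails.

**Previous results.**

1. *Regularization by noise.* Optimal feedbacks are known for nondegenerate diffusions [7], under the structure condition [8], and under partial smoothing [9, 11]. The erratum [10] states that the results of [9] require a running cost independent of the state. The recent extension [1] to Volterra equations has the same restriction. State-dependent costs are treated in [12] under a stronger range condition: the noise must be able to reproduce the whole response path of a control impulse.

2. *Convexity.* Linear systems with convex costs have optimal controls on the given probability space [19]. De Feo, Święch and Wessels [5] construct optimal feedbacks for degenerate problems, including delay problems, when $V$ is $C^{1,1}$. They obtain this regularity from convexity assumptions or from sufficiently strong convexity of the control cost.

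3. *Weak solutions.* Compactness gives optimal controls in great generality [6, 13]. These may need randomness beyond $W$.

4. *Almost every initial point.* In deterministic problems, uniqueness for almost every initial point is classical [2]. Cardaliaguet and Souganidis [3] and Lions and Seeger [15] obtain stochastic versions in finite dimension, for additive noise and a one-sided Lipschitz closed-loop drift. General Hamiltonians and state-dependent degenerate noise lie outside that theory; see [15, §§1.1.3 and 1.2].

**What is new.** Theorem 1 gives strong existence, uniqueness and feedback synthesis for nonlinear delay systems, for generic inputs, with no assumption of nondegeneracy, smoothing, convexity in the state or short horizon. It applies to (1.1) with a state-dependent running cost and any $\sigma$. Theorem 2 treats controlled diffusions for almost every initial point, without the two restrictions in item 4. To my knowledge both theorems are new.

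Theorem 3 shows that neither differentiability of $V$ nor existence of an optimal control holds for all data. In particular, the restriction imposed in [10] cannot simply be dropped, even for nondegenerate noise.

We do assume $C^{1,1}$ dependence on the state, uniform convexity in the control, and an uncontrolled diffusion coefficient. Thus our results do not contain those of [9] for merely continuous terminal costs.

**Method.** Along a nearly optimal trajectory, second differences of $V$ are bounded in expectation by second differences at time zero. A Gaussian average extends this bound from deterministic directions to the random direction in which two nearly optimal trajectories separate. Uniform convexity then shows that doubling the distance between two such controls takes a definite amount of time. There are infinitely many dyadic scales and only finite time, so minimizing sequences are Cauchy.

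The first step is a stochastic analogue of classical second-order arguments along minimizers [2]. The counting of scales is in the spirit of Osgood's criterion and of [4].

## 2. Setting and results

A *basis* is a filtered probability space satisfying the usual conditions, with a finite-dimensional Brownian motion $W$ for its filtration. The filtration may be larger than that of $W$. A *control* is a progressive process with values in a nonempty compact convex subset $U$ of a Euclidean space.

Let $\mathcal B$ be the space of bounded Borel paths $[0,T]\to\mathbb R^n$, with supremum norm $\|\cdot\|$. Put $|h|_*=\|h\|_{L^2}+|h(T)|$. Given an *input* $x\in\mathcal B$, the state and the cost are

$$X_t=x(t)+\int_0^tK(t,s)\big[b(s,\hat X_s)+B(s,\hat X_s)u_s\big]ds+\int_0^t\sigma(s,\hat X_s)\,dW_s, \tag{2.1}$$

$$J(x,u)=\mathbb E\Big[\int_0^T\ell(t,\hat X_t,u_t)\,dt+\phi(X_T)\Big],\qquad v(x)=\inf_uJ(x,u).$$

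Here $b$ and $Bu$ take values in $\mathbb R^l$, and

$$\hat h_t=\int_{[0,t]}\nu(d\theta)\,h(t-\theta),\qquad K(t,s)=\mu([0,t-s])+\int_s^t\kappa(r,s)\,dr .$$

We assume throughout:

* **(A1)** $\mu$ and $\nu$ are finite matrix-valued measures on $[0,T]$, with atoms allowed, and $\kappa$ is Lipschitz.
* **(A2)** The functions $b(t,y)$, $B(t,y)$, $\sigma(t,y)$, $\ell(t,y,u)$, $\phi(y)$ are Borel, bounded at $y=0$, and differentiable in $y$. Their $y$-derivatives are bounded and Lipschitz in $(y,u)$, uniformly in $t$. The function $B$ is bounded.
* **(A3)** For some $c_0>0$, the map $u\mapsto\ell(t,y,u)-c_0|u|^2$ is continuous and convex on $U$.

For one endpoint statement we also use:

* **(A4)** $B$ and $\sigma$ do not depend on $y$, and $\partial_y\ell$ does not depend on $u$. On each interval of a finite partition of $[0,T]$, the functions $\partial_yb$ and $\partial_y\ell$ are Hölder in $t$, uniformly in $y$.

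The operator $\mathcal Kf(t)=\int_0^tK(t,s)f_s\,ds$ satisfies

$$(\mathcal Kf)'(t)=\int_{[0,t]}\mu(d\theta)f_{t-\theta}+\int_0^t\kappa(t,s)f_s\,ds. \tag{2.2}$$

So (2.1) includes pointwise and distributed delays in both state and control. The input contains the initial point, the effect of controls used before time $0$, and any exogenous drift. A state history is absorbed into the time dependence of the coefficients.

### The feedback law

Put $K_s(r)=K(r,s)1_{r\ge s}$. As in [18], the Markov state at time $t$ is the path

$$\xi_t(r)=x(r)+\int_0^{t}K_s(r)\big[b(s,\hat X_s)+B(s,\hat X_s)u_s\big]ds+\int_0^{t\wedge r}\sigma(s,\hat X_s)\,dW_s,\qquad r\in[0,T].$$

It equals $X$ on $[0,t]$, and on $[t,T]$ it records the future effect of the past.

For $\xi\in\mathcal B$, let $V(t,\xi)$ be the value of the problem with input $\xi$ in which the $ds$ and $dW$ integrals in (2.1), and the running cost, start at time $t$. Let $\nabla^KV(t,\xi)$ be the gradient at $0$ of
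$$\mathbb R^l\ni z\mapsto V(t,\xi+K_tz),$$
when it exists. Let $\Gamma(t,y,P)$ be the unique minimizer over $q\in U$ of $P\cdot B(t,y)q+\ell(t,y,q)$. The *closed-loop equation* is (2.1) together with

$$\nabla^KV(t,\xi_t)\text{ exists and }u_t=\Gamma\big(t,\hat X_t,\nabla^KV(t,\xi_t)\big),\qquad dt\otimes\mathbb P\text{-a.e.} \tag{2.3}$$

**Definition.** An input $x$ is *well posed* if the following hold on every basis, with controls identified up to null sets.

1. There is a unique optimal control $u^*$, and it is adapted to the augmented filtration of $W$.
2. Every minimizing sequence converges to $u^*$ in $L^2(dt\otimes\mathbb P)$.
3. The control $u^*$ satisfies (2.3), and no other control does.

Thus the closed-loop equation has a strong, pathwise unique solution, and this solution is optimal. Write $H^a$ for the Sobolev space $H^a(0,T;\mathbb R^n)$.

**Theorem 1.** *Let $\frac12<a<1$, or let $a=1$ and assume (A4). There is a dense $G_\delta$ set $\mathcal G\subset H^a$ of well-posed inputs. Moreover, there is a centered Gaussian random element $G$ of $H^a$ such that, for every $x\in H^a$ and every $\delta>0$, almost surely $x+\delta G\in\mathcal G$.*

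To obtain (1.1), take $\hat X=X$, $b=(a_0y,0)$, $Bu=(0,u)$, $\kappa=0$ and $\mu=(I\delta_0,\ b_0\delta_0+b_1(-d\theta))$. The directional gradient of [9] is then $B^\top\nabla^KV$.

An initial state $(x_0,x_1)\in\mathbb R^n\times L^2(-d,0;\mathbb R^n)$ of [9] corresponds to the input $x(t)=x_0+\int_0^{t\wedge d}x_1(-s)\,ds$. One can arrange $d\ge T$ by extending $b_1$ by zero. This correspondence is then a bounded linear surjection onto $H^1$. Hence, for costs satisfying (A2)–(A4), *a dense $G_\delta$ set of initial states is well posed, for every $\sigma$ and every measure $b_1$.*

**Theorem 2.** *For the equation without delay,*
$$dX_t=\big(b(t,X_t)+B(t,X_t)u_t\big)dt+\sigma(t,X_t)\,dW_t,\qquad X_0=x\in\mathbb R^n,$$
*Lebesgue-almost every $x$ is well posed. For almost every $x$, the control $u^*$ is even the only solution of the inclusion $u_t\in\Gamma(t,X_t,\partial^+V(t,X_t))$, where $\partial^+$ is the superdifferential in space.*

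**Theorem 3.** *(a) There is a scalar problem (1.1) whose value function is not differentiable in the control direction. It has $\sigma=1$, a smooth density $b_1$, smooth bounded state costs with bounded derivatives, and a Lipschitz $C^{1,1}$ Hamiltonian.*

*(b) There is a problem with linear delay dynamics, satisfying (A1)–(A4), which has no optimal control adapted to $W$, for any initial point and any initial history.*

Part (b) explains why Theorem 1 varies the input on all of $[0,T]$.

## 3. Preliminaries

Constants $C$ do not depend on the basis, controls, stopping times or small parameters.

We repeatedly use the following standard estimate. Suppose that $\eta=h+Z$, where $Z=\mathcal Kf+\int_0^\cdot g\,dW$, all processes are progressive, and
$$|f|\le C|\hat\eta|+f^0,\qquad |g|\le C|\hat\eta|+g^0 .$$
We have $|\hat Z_t|\le C\sup_{s\le t}|Z_s|$ and $\|\hat h\|_{L^2}\le C\|h\|_{L^2}$. The Burkholder–Davis–Gundy and Gronwall inequalities therefore give, for $q\ge2$,

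$$\mathbb E\|Z\|^q\le C_q\,\mathbb E\big(\|h\|_{L^2}+\|f^0\|_{L^1}+\|g^0\|_{L^2}\big)^q. \tag{3.1}$$

The same bounds solve (2.1) by Picard iteration. They also show that the cost is continuous in $u\in L^2(dt\otimes\mathbb P)$.

Call $F:\mathcal B\to\mathbb R$ *$\lambda$-semiconcave* if, for $\theta\in[0,1]$,
$$\theta F(h)+(1-\theta)F(h')-F(\theta h+(1-\theta)h')\le\lambda\theta(1-\theta)\|h-h'\|^2 .$$
Define
$$M^{x,u}_t=\int_0^t\ell(s,\hat X_s,u_s)\,ds+V(t,\xi_t).$$

**Lemma 3.1.** *The function $V$ does not depend on the basis. It is continuous in $t$. Uniformly in $t$, it is Lipschitz for $|\cdot|_*$ and $\lambda$-semiconcave for some $\lambda$. The Lipschitz bound also holds for $J(\cdot,u)$, uniformly in $u$. The process $M^{x,u}$ is a continuous submartingale, and*

$$\mathbb EM^{x,u}_t=\inf\{J(x,u'):u'=u\text{ on }[0,t]\}. \tag{3.2}$$

*In particular, for every stopping time $\tau\le T$,*

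$$v(x)\le\mathbb EM_\tau^{x,u}\le J(x,u). \tag{3.3}$$

*Proof.* Fix a control. By (3.1), the expected cost is Lipschitz in the input for $|\cdot|_*$ and continuous in the starting time, uniformly in the control.

If the input changes by $h$, the state changes by the solution of the linearized equation plus a remainder. By (3.1), first with $q=4$ and then with $q=2$, the supremum norm of the remainder is $O(\|h\|^2)$ in $L^2(\Omega)$. So the expected cost changes by a linear function of $h$ plus $O(\|h\|^2)$, and is therefore semiconcave, uniformly in the control. These properties pass to the infimum.

Now fix $t$ and a deterministic $\xi$. By continuity in the control, it suffices to consider step controls on a grid $t=t_0<\dots<t_N=T$, with values in a finite set $U_0\subset U$. Let $C_N(q_0,\dots,q_{N-1})$ be the random cost of the deterministic step control with these values. By locality of the stochastic integral, the cost of an adapted step control is obtained by substituting its values. Set
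$$C_j(q_0,\dots,q_{j-1})=\min_{q_j\in U_0}\mathbb E\big[C_{j+1}(q_0,\dots,q_j)\mid\mathcal F_{t_j}\big].$$
By backward induction, $C_j$ depends only on the increments of $W$ on $[t,t_j]$. Hence $C_0$ is a constant. It is a lower bound for the conditional cost given $\mathcal F_t$, and it is attained by a control adapted to those increments.

Therefore $V$ does not depend on the basis. Also, the conditional cost of every control is at least $V(t,\xi)$, and this bound can be approached. Both statements extend to simple $\mathcal F_t$-measurable $\xi$ by pasting, and then to $\xi_t$ by the Lipschitz bound. Here we use that $\xi_t-x$ takes values in the separable space $C[0,T]$.

Thus $M_t^{x,u}\le\mathbb E[M_T^{x,u'}\mid\mathcal F_t]$ whenever $u'=u$ on $[0,t]$, and the difference can be made arbitrarily small in $L^1$. This gives (3.2) and the submartingale property. The paths are continuous because $t\mapsto\xi_t$ is continuous. Optional stopping gives (3.3). ∎

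For a continuous $\lambda$-semiconcave $F$, put
$$S_F(h)=2F(0)-F(h)-F(-h)+2\lambda\|h\|^2\ \ge0 .$$
We write $S_{t,\xi}$ when $F=V(t,\xi+\cdot)$.

**Lemma 3.2.** *(a) The ratio $S_F(\rho h)/\rho$ is nondecreasing in $\rho>0$. It tends to $0$ as $\rho\downarrow0$ if and only if $\rho\mapsto F(\rho h)$ is differentiable at $0$.*

*(b) Let $A:\mathbb R^N\to\mathcal B$ be linear and let $g$ be a standard Gaussian vector in $\mathbb R^N$. Then $\|A\|^2\le\mathbb E\|Ag\|^2$ and*
$$\sup_{|z|\le1}S_F(Az)\le4\,\mathbb ES_F(Ag)+8\lambda\,\mathbb E\|Ag\|^2 .$$

*Proof.* Put $D(h)=2F(0)-F(h)-F(-h)$. Then $D(0)=0$ and $-D$ is $2\lambda$-semiconcave. This gives $S_F(\theta h)\le\theta S_F(h)$ for $\theta\in[0,1]$. The limit in (a) is the difference of the two one-sided derivatives.

For (b), fix a unit vector $e$ and write $g=\zeta e+g^\perp$, with $\zeta=g\cdot e$. The vector $\tilde g=\zeta e-g^\perp$ has the same law as $g$. Hence $\|\zeta Ae\|$ and $\|Ag^\perp\|$ have second moments at most $\mathbb E\|Ag\|^2$. This proves the first claim. Semiconcavity gives
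$$S_F(\zeta Ae)\le\tfrac12D(Ag)+\tfrac12D(A\tilde g)+2\lambda\|Ag^\perp\|^2+2\lambda\|\zeta Ae\|^2,$$
so $\mathbb ES_F(\zeta Ae)\le\mathbb ES_F(Ag)+2\lambda\mathbb E\|Ag\|^2$. The event $\{|\zeta|\ge1\}$ has probability greater than $1/4$. On it, (a) gives $S_F(\theta Ae)\le S_F(\zeta Ae)$ for all $\theta\in[0,1]$. ∎

The constants in (b) do not depend on $N$. This is what allows us to treat delays.

### Gaussian inputs

Let $\psi_1=1$, $\psi_2(t)=t$ and $\psi_{j+2}(t)=\sin(j\pi t/T)$ for $j\ge1$. Expand a continuous path as $h=\sum h_j\psi_j$, where $h_1+h_2t$ interpolates $h$ at $0$ and $T$. For real $\alpha$ set
$$\|h\|_\alpha^2=\sum_j j^{2\alpha}|h_j|^2 .$$
Then $|h|_*\le C\|h\|_0$. For $\frac12<\alpha\le1$, the norm $\|\cdot\|_\alpha$ is an equivalent norm on $H^\alpha$, and we use it.

With independent standard Gaussian vectors $g_j\in\mathbb R^n$, let
$$G^\alpha=\sum_j j^{-\alpha}g_j\psi_j .$$
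For $\alpha>\frac12$ the series converges in $L^2(\Omega;C[0,T])$, by Kolmogorov's criterion applied to its tails. Also $\mathbb E\|G^\alpha\|_\beta^2<\infty$ when $\alpha>\beta+\frac12$.

Given $\alpha\in(\frac12,1)$, fix $p\in(1,2)$ with $\frac1p-\frac12<1-\alpha$. Then

$$\|\mathcal Kf\|_\alpha\le C\|f\|_{L^p}. \tag{3.4}$$

Indeed, (2.2) gives $\|(\mathcal Kf)'\|_{L^p}\le C\|f\|_{L^p}$. By the Hausdorff–Young inequality, the cosine coefficients $c_j$ of $(\mathcal Kf)'$ are bounded in $\ell^{p/(p-1)}$. Hölder's inequality then bounds $\sum j^{2\alpha-2}|c_j|^2$.

## 4. Comparing two nearly optimal controls

Fix a continuous input $x$ and $\varepsilon\ge0$. Let $u,u'$ be $\varepsilon$-optimal, meaning that their costs are at most $v(x)+\varepsilon$. Let $\tau\le T$ be a stopping time. Let $X$ and $\xi$ correspond to $u$, and put
$$w=(u'-u)1_{[0,\tau]},\qquad B_s=B(s,\hat X_s),\qquad S=S_{\tau,\xi_\tau}.$$

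For a continuous adapted process $h$, let $\Lambda h=\eta$ solve the linearized equation
$$\eta_r=h_r+\int_0^{r\wedge\tau}K(r,s)\,\partial_y(b+Bu_s)(s,\hat X_s)\,\hat\eta_s\,ds+\int_0^{r\wedge\tau}\partial_y\sigma(s,\hat X_s)\,\hat\eta_s\,dW_s .$$
By (3.1), $\mathbb E\|\Lambda h\|^2\le C\,\mathbb E\|h\|^2$. Put $\Delta=\Lambda\mathcal K(Bw)$.

**Lemma 4.1.** *(a) For every deterministic continuous $h$,*
$$\mathbb ES(\Lambda h)\le S_{0,x}(h)+2\varepsilon+C\|h\|^2.$$
*(b) If $\|w\|_{L^1}\le\rho$ almost surely, then $\mathbb E\|\Delta\|^2\le C\rho^2$ and*
$$\mathbb E\int_0^T|w_s|^2ds\le C\big(\varepsilon+\rho^2+\mathbb ES(\Delta)\big).$$

*Proof.* The path $\xi_\tau$ solves (2.1) with the coefficients switched off after $\tau$. Let $\xi_\tau+\delta$ be the corresponding path for input $x+h$ and control $u+\theta w$. We take $\theta=0$ in (a) and $\theta\in[0,1]$ in (b). By (3.1),
$$\mathbb E\|\delta\|^4\le C(\|h\|+\theta\rho)^4 .$$

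Put $\eta=\Lambda h+\theta\Delta$. The Taylor remainders are $O(\|\delta\|^2+\theta\|\delta\||w_s|)$ in the drift and $O(\|\delta\|^2)$ in the diffusion. So (3.1) gives $\mathbb E\|\delta-\eta\|\le C(\|h\|+\theta\rho)^2$. Expanding $\ell$ in $y$ and using that $V$ is Lipschitz, we obtain

$$M_\tau^{x+h,\,u+\theta w}=\int_0^\tau\big[\ell(s,\hat X_s,u_s+\theta w_s)+\partial_y\ell(s,\hat X_s,u_s)\hat\eta_s\big]ds+F(\eta)+R, \tag{4.1}$$

where $F=V(\tau,\xi_\tau+\cdot)$ and $\mathbb E|R|\le C(\|h\|+\theta\rho)^2$.

(a) By (3.3),
$$\mathbb E\big[2M_\tau^{x,u}-M_\tau^{x+h,u}-M_\tau^{x-h,u}\big]\le2v(x)-v(x+h)-v(x-h)+2\varepsilon .$$
Insert (4.1). The integrals cancel, and (a) follows.

(b) The bound on $\Delta$ follows from $\|\mathcal K(Bw)\|\le C\rho$. Since $M_\tau^{x,u+w}=M_\tau^{x,u'}$, (3.3) gives
$$\mathbb E\big[M_\tau^{x,u}+M_\tau^{x,u+w}-2M_\tau^{x,u+w/2}\big]\le2\varepsilon .$$
Insert (4.1) and use (A3):
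$$\tfrac{c_0}2\,\mathbb E\int_0^T|w_s|^2ds\le2\varepsilon+C\rho^2+\mathbb E\big[2F(\Delta/2)-F(0)-F(\Delta)\big].$$
Semiconcavity gives $\frac23F(\Delta/2)+\frac13F(-\Delta)\le F(0)+\frac\lambda2\|\Delta\|^2$. Hence the last bracket is at most $S(\Delta)$. ∎

Let $e_1,\dots,e_N$ be deterministic continuous paths. Let $G_N=\sum_{i\le N}g_ie_i$, with standard normal variables $g_i$ on an auxiliary probability space. Apply Lemma 3.2(b) for each $\omega$, and then Lemma 4.1(a) for each value of $G_N$. For $r>0$ this gives

$$\mathbb E\sup_{|z|\le r}S\Big(\sum_{i\le N}z_i\Lambda e_i\Big)\le C\big(\varepsilon+r^2\,\mathbb E\|G_N\|^2+\mathbb ES_{0,x}(rG_N)\big), \tag{4.2}$$

with $C$ independent of $N$ and of the $e_i$.

**Proposition 4.2.** *Let $\alpha$ and $p$ be as in (3.4). There is a constant $C_1$ such that, if $\|w\|_{L^p}\le\rho$ almost surely, then*
$$\mathbb E\int_0^T|w_s|^2ds\le C\big(\varepsilon+\rho^2+\mathbb ES_{0,x}(C_1\rho\,G^\alpha)\big).$$

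*Proof.* Let $(e_i)$ be the orthonormal basis of $H^\alpha$ consisting of the paths $j^{-\alpha}\psi_j$ times coordinate vectors. Then the $G_N$ are the partial sums of $G^\alpha$. Define random operators from $H^\alpha$ to $C[0,T]$ by
$$A_Nh=\sum_{i\le N}\langle h,e_i\rangle_\alpha\,\Lambda e_i .$$
By Lemma 3.2(b),
$$\mathbb E\|A_N-A_{N'}\|^2\le C\,\mathbb E\|G_N-G_{N'}\|^2\to0 .$$
So $A_N$ converges in mean-square operator norm to a random operator $A$. For each deterministic $h\in H^\alpha$, we have $Ah=\Lambda h$ almost surely.

We claim that $A\mathcal Kf=\Lambda\mathcal Kf$ for every progressive $f\in L^2(dt\otimes\mathbb P)$. First let $f=\zeta1_{(s,t]}e$, where $\zeta$ is bounded and $\mathcal F_s$-measurable and $e\in\mathbb R^l$. Then $\mathcal Kf=\zeta h$, where $h$ is deterministic and vanishes on $[0,s]$. The process $\Lambda h$ also vanishes on $[0,s]$. Hence $\zeta\Lambda h$ is adapted and solves the equation defining $\Lambda(\zeta h)$. This proves the claim for such $f$. Both sides of the claim are linear and continuous from $L^2(dt\otimes\mathbb P)$ to $L^1(\Omega;C[0,T])$, so it holds in general.

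Thus $\Delta=Az$ with $z=\mathcal K(Bw)$, and $\|z\|_\alpha\le C_1\rho$ by (3.4). Inequality (4.2) with $r=C_1\rho$ bounds $\mathbb ES(A_Nz)$. Fatou's lemma along an almost surely convergent subsequence gives
$$\mathbb ES(\Delta)\le C\big(\varepsilon+\rho^2+\mathbb ES_{0,x}(C_1\rho\,G^\alpha)\big).$$
Now apply Lemma 4.1(b), using $\|w\|_{L^1}\le C\rho$. ∎

The next lemma counts scales.

**Lemma 4.3.** *Let $w$ be any bounded progressive process and let $1\le p<2$. Put*
$$\tau_\rho=\inf\{t:\|w\|_{L^p(0,t)}\ge\rho\}\wedge T,\qquad Y_\rho=\rho^{-2}\int_0^{\tau_\rho}|w_s|^2ds .$$
*If $0<\rho_{j+1}\le\rho_j/2$ for all $j$, then for every $N$,*
$$\mathbb P\big(\|w\|_{L^p}\ge\rho_1\big)\le2\max_{j\le N}\mathbb P\Big(Y_{\rho_j}\ge\tfrac14\big(\tfrac N{2T}\big)^{2/p-1}\Big).$$

*Proof.* On the event on the left, the intervals $I_j=[\tau_{\rho_j/2},\tau_{\rho_j}]$ have disjoint interiors, and
$$\rho_j/2\le\|w\|_{L^p(I_j)}\le|I_j|^{1/p-1/2}\|w\|_{L^2(I_j)} .$$
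At least $N/2$ of the first $N$ intervals have length at most $2T/N$. So at least $N/2$ of the events on the right occur. Take expectations. ∎

Define
$$\omega_x(\varepsilon)=\sup\ \mathbb E\int_0^T|u_s-u'_s|^2ds,$$
where the supremum is over all bases and all pairs of $\varepsilon$-optimal controls.

If $\omega_x(0+)=0$, then properties 1 and 2 of well-posedness hold. Indeed, Lemma 3.1 provides a minimizing sequence adapted to $W$. It is Cauchy, its limit is optimal, and every other minimizing sequence has the same limit.

**Proposition 4.4.** *Suppose that, for some $\alpha\in(\frac12,1)$,*

$$\liminf_{\rho\downarrow0}\rho^{-2}\,\mathbb ES_{0,x}(\rho\,G^\alpha)<\infty. \tag{4.3}$$

*Then $\omega_x(0+)=0$.*

*Proof.* Choose $\rho_j>0$ with $\rho_{j+1}\le\rho_j/2$ and $\mathbb ES_{0,x}(C_1\rho_jG^\alpha)\le C_x\rho_j^2$. Fix $i$ and $N$, and let $\varepsilon\le\rho_{i+N}^2$. For $\varepsilon$-optimal $u,u'$, use the notation of Lemma 4.3 with $w=u'-u$.

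Proposition 4.2 with $\tau=\tau_{\rho_j}$ gives $\mathbb EY_{\rho_j}\le C_x$ for $j\le i+N$. Lemma 4.3 and Markov's inequality then give
$$\mathbb P(\|u'-u\|_{L^p}\ge\rho_i)\le C_xN^{1-2/p}.$$
Since $U$ is bounded, $\omega_x(\varepsilon)\le C_x(\rho_i^p+N^{1-2/p})$. Let $i,N\to\infty$. ∎

## 5. Verification without Itô's formula

**Proposition 5.1.** *Let $u$ be a control for which $P_t=\nabla^KV(t,\xi_t)$ exists $dt\otimes\mathbb P$-a.e. Put*
$$\mathcal H_s(P,q)=P\cdot B(s,\hat X_s)q+\ell(s,\hat X_s,q),\qquad \mathcal E_s(P)=\mathcal H_s(P,u_s)-\min_{q\in U}\mathcal H_s(P,q).$$
*Then*
$$J(x,u)-v(x)=\mathbb E\int_0^T\mathcal E_t(P_t)\,dt .$$
*In particular, such a control is optimal if and only if it satisfies (2.3).*

*Proof.* Let $m(t)=\mathbb EM_t^{x,u}$. By (3.2) and the submartingale property,

$$m(t+\delta)-m(t)=\sup_{u'}\mathbb E\big[M^{x,u}_{t+\delta}-M^{x,u'}_{t+\delta}\big], \tag{5.1}$$

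where $u'$ ranges over the controls equal to $u$ on $[0,t]$.

By (3.1), the two states differ on $[0,t+\delta]$ by $O(\delta)$ in $L^2(\Omega)$. Hence
$$\xi_{t+\delta}-\xi'_{t+\delta}=\int_t^{t+\delta}K_sB(s,\hat X_s)(u_s-u'_s)\,ds+R,\qquad\mathbb E\|R\|\le C\delta^{3/2}.$$
With (5.1), this shows that $m$ is Lipschitz.

Fix $t<T$ such that $P_t$ exists almost surely and $T-t$ is not an atom of $\mu$. Then $|K_s-K_t|_*\to0$ as $s\downarrow t$. Put
$$f_\delta(z)=V(t+\delta,\xi_{t+\delta}+K_tz),\qquad z_\delta=\int_t^{t+\delta}B(s,\hat X_s)(u_s-u'_s)\,ds .$$
Uniformly in $u'$, the expectation in (5.1) equals
$$\mathbb E\Big[f_\delta(0)-f_\delta(-z_\delta)+\int_t^{t+\delta}\big(\ell(s,\hat X_s,u_s)-\ell(s,\hat X_s,u'_s)\big)ds\Big]+o(\delta).$$

The functions $f_\delta$ do not depend on $u'$. They are uniformly Lipschitz and uniformly semiconcave on $\mathbb R^l$. Almost surely they converge pointwise to $f_0$, which is differentiable at $0$. Their supergradients at points tending to $0$ therefore converge to $P_t$, by [16, Theorem 24.5] applied after subtracting a quadratic. Consequently
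$$\delta^{-1}\sup_{|z|\le C\delta}|f_\delta(z)-f_\delta(0)-P_t\cdot z|\to0$$
almost surely and boundedly.

We may thus replace $f_\delta(0)-f_\delta(-z_\delta)$ by $P_t\cdot z_\delta$. The supremum over $u'$ is then attained by $u'_s=\Gamma(s,\hat X_s,P_t)$ for $s>t$. This gives
$$m(t+\delta)-m(t)=\mathbb E\int_t^{t+\delta}\mathcal E_s(P_t)\,ds+o(\delta).$$

Let $Q$ be a closed ball containing all values of $\nabla^KV$. Almost every $t$ is a Lebesgue point of $s\mapsto\mathcal E_s\in L^1(\Omega;C(Q))$. So $m'(t)=\mathbb E\,\mathcal E_t(P_t)$ almost everywhere. Integrate over $[0,T]$. ∎

**Corollary 5.2.** *If $\omega_x(0+)=0$ and $\nabla^KV$ exists $dt\otimes\mathbb P$-a.e. along the optimal trajectory, then $x$ is well posed.*

## 6. Proof of Theorem 1

The endpoint $a=1$ needs a Lipschitz bound in a weaker norm.

**Lemma 6.1.** *Assume (A4), and let $\beta\in(0,\frac12)$ be smaller than its Hölder exponent. Then, for continuous $x,x'$,*

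$$|v(x)-v(x')|\le C\big(1+\|x\|_\beta+\|x'\|_\beta\big)\|x-x'\|_{-\beta}. \tag{6.1}$$

*Without (A4), inequality (6.1) holds with $\beta=0$.*

*Proof.* The last statement follows from Lemma 3.1.

For $0<\beta<\frac12$ we use three standard facts [14, Chapter 1]. The norm of $H^\beta(0,T)$ is equivalent to the $j^\beta$-weighted $\ell^2$ norm of the sine coefficients. Extension by zero is bounded into $H^\beta(\mathbb R)$. Multiplication by the indicator of an interval is bounded, uniformly in the interval.

Write $\hat h$ as an integral of translates of $h$. These facts give

$$\|\hat h\|_{H^\beta}\le C\|h\|_{H^\beta}\le C\|h\|_\beta,\qquad\sup_t\Big|\int_0^tf_s\hat h_s\,ds\Big|\le C\|f\|_{H^\beta}\|h\|_{-\beta}. \tag{6.2}$$

Let $X,X'$ have inputs $x,x'$ and the same control. The drift term in (2.1) lies in $H^1$, by (2.2). The stochastic integral has mean-square increments $O(|t-s|)$. Hence $\mathbb E\|X\|_{H^\beta}\le C(1+\|x\|_\beta)$, and likewise for $X'$.

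Let $A_s$ and $D_s$ be the averages of $\partial_yb(s,\cdot)$ and $\partial_y\ell(s,\cdot)$ over the segment from $\hat X'_s$ to $\hat X_s$. Estimating the Gagliardo seminorm on each interval of the partition in (A4) gives
$$\mathbb E\big(\|A\|_{H^\beta}+\|D\|_{H^\beta}\big)\le C(1+\|x\|_\beta+\|x'\|_\beta).$$

Put $h=x-x'$ and $Z=X-X'-h$, so that $Z=\mathcal K(A\hat h)+\mathcal K(A\hat Z)$. The functions $K(t,\cdot)$ have uniformly bounded variation. Integration by parts, (6.2) and Gronwall's lemma give $\|Z\|\le C\|A\|_{H^\beta}\|h\|_{-\beta}$.

The difference of the two costs is
$$\int_0^TD_s(\hat h_s+\hat Z_s)\,ds+\phi(X_T)-\phi(X'_T).$$
Apply (6.2) again and use $|h(T)|\le C\|h\|_{-\beta}$. Then take expectations and infima. ∎

Take $\beta=0$ if $a<1$, and take $\beta$ from Lemma 6.1 if $a=1$. Since $a<1+\beta$, we can choose $\alpha\in(\frac12+\beta,1)$ and $m$ such that
$$a+\tfrac12<m<2\alpha+\beta-\tfrac12 .$$
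Let $G=G^m$. It belongs to $H^a$ almost surely.

**Step 1: $x+\delta G$ almost surely satisfies (4.3).** Take $G^\alpha$ independent of $G$, and let $\rho\le1$. Then $\delta G\pm\rho G^\alpha$ has the same law as $\delta G+R_\rho$, where $R_\rho=\sum c_jg_j\psi_j$ is built from the same $g_j$ as $G$, and
$$0\le c_j=(\delta^2j^{-2m}+\rho^2j^{-2\alpha})^{1/2}-\delta j^{-m}\le\min\Big(\rho j^{-\alpha},\frac{\rho^2j^{m-2\alpha}}{2\delta}\Big).$$
By the choice of exponents, $\mathbb E\|R_\rho\|_\beta^2\le C$ and $\mathbb E\|R_\rho\|_{-\beta}^2\le C_\delta\rho^4$. Inequality (6.1) and the Cauchy–Schwarz inequality give
$$\mathbb ES_{0,x+\delta G}(\rho G^\alpha)=2\,\mathbb E\big[v(x+\delta G)-v(x+\delta G+R_\rho)\big]+2\lambda\rho^2\,\mathbb E\|G^\alpha\|^2\le C_{x,\delta}\,\rho^2 .$$
Since $S\ge0$, Fatou's lemma along $\rho=2^{-k}$ proves the claim.

**Step 2: the set $\mathcal G$.** Put
$$d_x(h)=\inf_{\rho>0}\rho^{-1}S_{0,x}(\rho h)=\lim_{\rho\downarrow0}\rho^{-1}S_{0,x}(\rho h).$$
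Let $\mathcal D$ be the countable set of finite sums $\sum h_j\psi_j$ with rational coefficients. Define
$$\mathcal G=\{x\in H^a:\ \omega_x(0+)=0\text{ and }d_x(h)=0\text{ for all }h\in\mathcal D\}.$$

We have $\omega_{x'}(\varepsilon)\le\omega_x(\varepsilon+C|x-x'|_*)$, so $x\mapsto\omega_x(0+)$ is upper semicontinuous. The same holds for $x\mapsto d_x(h)$, which is an infimum of continuous functions. All these functions are nonnegative, so $\mathcal G$ is a $G_\delta$ set.

Suppose that $x$ satisfies (4.3). Then $\omega_x(0+)=0$ by Proposition 4.4. Apply Lemma 3.2(b) to the partial sums of $G^\alpha$ and pass to the limit. For $h\in\mathcal D$ with $\|h\|_\alpha\le1$, this gives $S_{0,x}(\rho h)=O(\rho^2)$ along a sequence $\rho\downarrow0$. By homogeneity, $d_x=0$ on $\mathcal D$. Thus $x\in\mathcal G$.

By Step 1, $x+\delta G\in\mathcal G$ almost surely, for all $x\in H^a$ and $\delta>0$. In particular, $\mathcal G$ is dense.

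**Step 3: every $x\in\mathcal G$ is well posed.** The function $d_x$ is Lipschitz for $|\cdot|_*$, and $\mathcal D$ is dense in $\mathcal B$ for this seminorm. Hence $d_x=0$ on $\mathcal B$.

Let $u^*$ be the optimal control, with Markov state $\xi_t$. Fix $t$ and a coordinate vector $e\in\mathbb R^l$, and put $h=K_te$. Since $h$ vanishes on $[0,t)$, replacing $x$ by $x\pm\rho h$ changes $\xi_t$ by exactly $\pm\rho h$. It leaves the running cost up to time $t$ unchanged. So (3.3) gives
$$\mathbb ES_{t,\xi_t}(\rho h)\le S_{0,x}(\rho h)=o(\rho).$$

By Lemma 3.2(a), almost surely the function $z\mapsto V(t,\xi_t+K_tz)$ has all partial derivatives at $0$. It is semiconcave on $\mathbb R^l$, so it is differentiable at $0$. Corollary 5.2 completes the proof. ∎

## 7. Proof of Theorem 2

Now $K=I$ and $\hat X=X$. We identify vectors with constant paths. The value $V(t,\xi)$ depends only on the restriction of $\xi$ to $[t,T]$, and $\xi_t=X_t$ on that interval.

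By Alexandrov's theorem, the semiconcave function $v$ on $\mathbb R^n$ has a second-order expansion at almost every point. Fix such a point $x$; constants may now depend on it. Since $v$ is Lipschitz, $S_{0,x}(z)\le C|z|^2$ for all $z\in\mathbb R^n$.

Let $u$ be $\varepsilon$-optimal. Let $\Phi$ be the fundamental matrix of the equation linearized along its trajectory. Both $\Phi$ and $\Phi^{-1}$ solve linear equations with uniformly bounded coefficients, so $\mathbb E\sup_t|\Phi_t^{-1}|\le C$. In the notation of Section 4, on $[\tau,T]$ we have

$$\Lambda z=\Phi_\tau z,\qquad\Delta=\Phi_\tau\int_0^\tau\Phi_s^{-1}B_sw_s\,ds. \tag{7.1}$$

Put $Q_t(r)=\sup_{|z|\le r}S_{t,\xi_t}(\Phi_tz)$. This is a continuous adapted process. Apply (4.2) with the coordinate vectors of $\mathbb R^n$. For every stopping time $\tau\le T$ and every $r>0$, we get

$$\mathbb EQ_\tau(r)\le C(\varepsilon+r^2). \tag{7.2}$$

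**Existence and uniqueness.** Let $u'$ also be $\varepsilon$-optimal. For $R>1$ put $\vartheta=\inf\{t:|\Phi_t^{-1}|\ge R\}\wedge T$. Use the notation of Lemma 4.3 with $p=1$ and $w=(u'-u)1_{[0,\vartheta]}$.

For $\tau=\tau_\rho\wedge\vartheta$, formula (7.1) gives
$$S(\Delta)\le Q_\tau(CR\rho)+2\lambda\|\Delta\|^2 .$$
By Lemma 4.1(b) and (7.2), $\mathbb EY_\rho\le CR^2$ whenever $\rho^2\ge\varepsilon$. Apply Lemma 4.3 with $\rho_j=2^{1-j}\rho_1$, and use $\mathbb P(\vartheta<T)\le C/R$. This gives
$$\omega_x(0+)\le C\big(\rho_1+R^2/N+1/R\big)$$
for all $\rho_1$, $N$ and $R$. Hence $\omega_x(0+)=0$.

**Feedback.** From now on let $u=u^*$ and $\varepsilon=0$. By (7.2) and Lemma 3.2(a), for each $t$ the function $V(t,\cdot)$ almost surely has two-sided derivatives at $X_t$ along all columns of $\Phi_t$. These columns form a basis, so $V(t,\cdot)$ is differentiable at $X_t$. By Corollary 5.2, $x$ is well posed.

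**The inclusion.** Let $F$ be $\lambda$-semiconcave on $\mathbb R^n$. Let $P\in\partial^+F(0)$ and $P'\in\partial^+F(y)$, where $|y|\le r$. The function
$$f(z)=F(0)+P\cdot z+\lambda|z|^2-F(z)$$
is convex and nonnegative, and $f(z)+f(-z)=S_F(z)$. It has the subgradient $P+2\lambda y-P'$ at $y$. Therefore

$$|P-P'|\le2\lambda r+r^{-1}\sup_{|z|\le2r}S_F(z). \tag{7.3}$$

Let $u'$ solve the inclusion, with state $X'$. Use the notation of Lemma 4.3 with $p=1$ and $w=u'-u^*$. Applying (7.2) at a hitting time gives $\mathbb P(\sup_tQ_t(r)\ge Rr^2)\le C/R$. Together with (3.1), this shows that for each $\rho$ the event
$$\sup_{t\le\tau_\rho}|X'_t-X_t|\le R\rho,\qquad\sup_t|\Phi_t^{-1}|\le R,\qquad\sup_tQ_t(2R^2\rho)\le4R^5\rho^2$$
has probability at least $1-C/R$.

By (A2) and (A3), $\Gamma$ is Lipschitz in $(y,P)$ for bounded $P$. On the event above, (7.3) with $r=R\rho$ therefore gives $|w_t|\le C_R\,\rho$ for almost every $t\le\tau_\rho$. So $Y_\rho\le TC_R^2$ on that event.

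Letting $N\to\infty$ in Lemma 4.3 gives $\mathbb P(\|w\|_{L^1}\ge\rho_1)\le2C/R$ for all $\rho_1$ and $R$. Thus $u'=u^*$. ∎

## 8. Proof of Theorem 3

### (a) A kink despite nondegenerate noise

Let $T=4$, $d=3$ and $U=[-1,1]$. Let the control cost be $L(u)=|u|+u^2/2$; its Hamiltonian is Lipschitz and $C^{1,1}$. Choose a smooth function $k$ with $|k|\le1$, $k=1$ on $[0,2]$ and $k=-1$ on $[3,\infty)$. For a large constant $a_0\ge1$, consider
$$dy_t=\Big(a_0y_t+u_t+\int_0^3e^{a_0\theta}k'(\theta)u_{t-\theta}\,d\theta\Big)dt+dW_t .$$

Start from $r$ times the control direction, that is, from the state produced by a control impulse of size $r$ at time $0$. Then $z_t=e^{-a_0t}y_t$ satisfies
$$z_t=rk(t)+\int_0^tk(t-s)e^{-a_0s}u_s\,ds+\int_0^te^{-a_0s}dW_s .$$

Let $\chi$ be a smooth probability density supported in $(1,2)$. Put $M=e^{a_0}/2$ and $c_t=\exp(\frac12\int_1^te^{-2a_0s}ds)\le2$. Take the state cost
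$$\frac M2\int_1^2\chi(t)c_t\cos z_t\,dt+\frac M2c_4\cos z_4 .$$

Setting $u=0$ after time $1$ changes this cost by at most $2Me^{-a_0}\int_1^4|u|=\int_1^4|u|$. It saves at least that much control cost. So we may assume that $u=0$ after time $1$.

Put $A_t=\int_0^te^{-a_0s}u_s\,ds$ and $Z=\int_0^1e^{-a_0s}dW_s$. Conditioning on $\mathcal F_1$, the total cost becomes
$$j(r,u)=M\,\mathbb E[\cos Z\,\cos(r+A_1)]+\mathbb E\int_0^1L(u_s)\,ds .$$

At $r=0$, replacing $u_s$ by $\operatorname{sgn}(A_s)u_s$ replaces $A$ by $|A|$ and does not increase the cost. So for every $\varepsilon\in(0,\frac12)$ there is an $\varepsilon$-optimal $u$ with $0\le A_1\le1$. Compare it with the control equal to $1$ on $[0,1]$. With $A^*=(1-e^{-a_0})/a_0$, this gives
$$\mathbb E[\cos Z\,(1-\cos A_1)]\ge(1-\cos A^*)\,\mathbb E\cos Z-2/M .$$

We have $0\le1-\cos A_1\le\sin A_1\le1$. Also $\operatorname{Var}Z\le1/(2a_0)$, so $\mathbb P(\cos Z<0)\le2e^{-2a_0}$. Therefore
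$$\mathbb E[\cos Z\,\sin A_1]\ge(1-\cos A^*)\,\mathbb E\cos Z-4e^{-a_0}-2e^{-2a_0}=:c .$$
As $a_0\to\infty$ we have $c\sim1/(2a_0^2)$. Fix $a_0$ so that $c>0$.

Write $\bar v(r)=\inf_uj(r,u)$. Use the better of the controls $u$ and $-u$, and let $\varepsilon\to0$. We obtain
$$\bar v(r)\le\bar v(0)-Mc\,|\sin r|+Mr^2/2 .$$
So $\bar v$ is not differentiable at $0$. ∎

The range condition of [12] fails in this example. The response to a noise impulse is a multiple of $e^{a_0t}$, whereas the response to a control impulse is $k(t)e^{a_0t}$.

### (b) No optimal control adapted to $W$

We embed Tsirelson's mechanism [17] in the cost. Let $T=3$ and $U=[-1,1]$.

For $j\ge0$, split the interval $(2+2^{-j-1},\,2+2^{-j})$ into its first half $I_j$ and its second half $I'_j$. Let $\chi_j$ be a smooth probability density supported in $I_j$. Let $\pi_j\ge0$ be smooth, not identically zero, and supported in $I'_j$. Put $X^0_t=X^0_0+W_t$ and
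$$m_j=\int\chi_j(s)u_s\,ds,\qquad\zeta_j=-\int\chi_j'(s)X^0_s\,ds=\int\chi_j\,dW .$$

The remaining state variables are $X^i_t=X^i_0+Y^i_t$, where
$$Y^1_t=\sum_j\pi_j(t)m_j,\quad Y^2_t=\sum_j\pi_j(t)m_{j+1},\quad Y^3_t=\sum_j\pi_j(t)\zeta_{j+1},\quad Y^4_t=\int_0^t\chi_0(s)u_s\,ds .$$
Choose the $\pi_j$ so small that the first three kernels, such as $\sum_j\pi_j(t)\chi_j(s)$, are smooth. These kernels vanish unless $2<s<t<3$. So this is a linear system of the form (2.1) with memory of length $1$. For $t\in[2,3]$ we have $Y^i_t=X^i_t-X^i_{t-1}$, whatever the initial point and history.

Let $\varphi\in C_c^\infty(\mathbb R)$ equal $y^2$ on $[-1,1]$. Take zero terminal cost and the running cost
$$\tfrac12u_t^2-1_{[2,3]}(t)\prod_{i=1}^3\tanh Y^i_t-\frac{\pi_0(t)}{\int\pi_0}\,\varphi(Y^4_t).$$
Assumptions (A1)–(A4) hold, and
$$J(u)=\mathbb E\Big[\tfrac12\int_0^3u_t^2\,dt-m_0^2-\sum_jF_j(m_j,m_{j+1},\zeta_{j+1})\Big],$$
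where $F_j(q_1,q_2,q_3)=\int\prod_i\tanh(\pi_j(t)q_i)\,dt$. Each $F_j$ is odd in each variable and nondecreasing in each variable on $[0,\infty)^3$. Also $|F_j|\le|I'_j|$, and $\partial_2F_j(q_1,0,q_3)>0$ when $q_1,q_3>0$.

For $[0,1]$-valued controls, define $J^+$ in the same way with $|\zeta_{j+1}|$ in place of $\zeta_{j+1}$. Then $J(u)\ge J^+(|u|)$.

Conversely, given $u\ge0$ and $N$, multiply $u$ on $I_j$ by a sign $s_j$. Take $s_j=1$ for $j\ge N$ and $s_j=s_{j+1}\operatorname{sgn}\zeta_{j+1}$ for $j<N$. The new control is adapted, and its cost is at most $J^+(u)+2\sum_{j\ge N}|I'_j|$. Hence $\inf J=\inf J^+$.

Suppose that $u$ is optimal. Then $\bar u=|u|$ minimizes $J^+$, and $J(u)=J^+(\bar u)$. We claim that $\bar m_j=\int\chi_j\bar u$ is almost surely positive for every $j$.

For $j=0$, replace $\bar u$ by $\max(\bar u,\varepsilon\chi_0)$, with $\varepsilon>0$ small. The new value $m'$ of $\bar m_0$ satisfies $m'\ge\varepsilon\int\chi_0^2\ge4\varepsilon$. The control cost rises by at most $\varepsilon(m'-\bar m_0)$. The other terms fall by at least
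$$m'^2-\bar m_0^2\ge4\varepsilon(m'-\bar m_0).$$
Minimality forces $\bar m_0=m'>0$ almost surely.

Suppose now that $\bar m_j>0$ almost surely. Replace $\bar u$ by $\max(\bar u,\varepsilon)$ on $I_{j+1}$. This costs at most $\varepsilon^2$ and decreases no $F_i$. On the event $\{\bar m_{j+1}=0\}$ it gains at least $F_j(\bar m_j,\varepsilon,|\zeta_{j+1}|)$. Divide by $\varepsilon$ and apply Fatou's lemma. Minimality gives $\mathbb P(\bar m_{j+1}=0)=0$, which proves the claim.

The equality $J(u)=J^+(\bar u)$ now forces $m_jm_{j+1}\zeta_{j+1}>0$ almost surely for every $j$. Thus, for $j\ge1$,
$$\operatorname{sgn}m_0=\operatorname{sgn}(m_{j+1}\zeta_{j+1})\cdot\operatorname{sgn}\zeta_j\cdot\prod_{1\le i<j}\operatorname{sgn}\zeta_i .$$

Let $\mathcal A_j$ be the $\sigma$-field generated by $W$ on $[0,2]$ and by the increments of $W$ after $I_j$. The first factor above is known before $I_j$ begins, and the last factor is $\mathcal A_j$-measurable. The middle factor is symmetric and independent of both the past before $I_j$ and $\mathcal A_j$, jointly. Hence $\mathbb E[\operatorname{sgn}m_0\mid\mathcal A_j]=0$.

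The $\sigma$-fields $\mathcal A_j$ increase to $\sigma(W)$, so $\mathbb E[\operatorname{sgn}m_0\mid W]=0$. Since $|\operatorname{sgn}m_0|=1$, the control $u$ is not a function of $W$. ∎
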